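\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\allowdisplaybreaks
\begin{document}
\title{The sharp constant for designs on generic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for a generic Riemannian metric on any closed surface every $L$-design has at least $\lceil(\dim\Pi_L-1)/2\rceil$ nodes, and that this number is attained for arbitrarily large $L$. The constant $1/2$ is the one conjectured by Hardin and Sloane for the round sphere. The main step is the construction, for every metric, of equal weight formulas with fewer nodes than this and with an error smaller than any power of $1/L$.
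\end{abstract}
\maketitle

\section{Introduction}

Let $\M$ be a connected compact surface without boundary, orientable or not, and let $\G$ be the space of smooth Riemannian metrics on $\M$, with the $\mathcal C^\infty$ topology. Given $g\in\G$, let $\{\varphi_k\}_{k=0}^{+\infty}$ be an orthonormal basis of real eigenfunctions of the Laplace--Beltrami operator, $\Delta\varphi_k=\lambda_k^2\varphi_k$, with $0=\lambda_0<\lambda_1\le\lambda_2\le\ldots$ Set
\[
\Pi_L=\operatorname{span}\{\varphi_k:\lambda_k\le L\},\qquad
\Pi_L^0=\operatorname{span}\{\varphi_k:0<\lambda_k\le L\}.
\]
Points $x_1,\ldots,x_N$, not necessarily distinct, form an $L$-design when the average over them of each function in $\Pi_L$ equals its mean over $\M$, that is, when
\begin{equation}\label{design}
\sum_{j=1}^N f(x_j)=0\quad\text{for all }f\in\Pi_L^0 .
\end{equation}
We write $N(L)$ for the least possible $N$.

There are $\dim\Pi_L-1$ equations in \eqref{design}, and $2N$ unknowns. Counting them does not give the right answer for every metric. On $\R^2/\Z^2$ the $k\times k$ grid is an $L$-design for $L<2\pi k$, and it has only about $\pi^{-1}\dim\Pi_L$ nodes. For most metrics, however, the count is a lower bound. A set is called residual if it contains a countable intersection of open dense sets.

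\begin{proposition}\label{lower}
For a residual set of metrics, $N(L)\ge(\dim\Pi_L-1)/2$ for every $L$.
\end{proposition}

Bondarenko, Radchenko and Viazovska \cite{BRV} proved that on spheres the minimal size of a design has the order of $\dim\Pi_L$, and Gariboldi and Gigante \cite{GG} proved the same on compact oriented manifolds. These theorems leave open the value of the constant. On the two-dimensional sphere, where $\dim\Pi_L=(t+1)^2$ for polynomials of degree $t$, Hardin and Sloane \cite{HS} conjectured that $(1/2+o(1))t^2$ nodes suffice. Womersley \cite{W} computed designs of this size up to degree $180$. Recently, Guo, Li and Wang \cite{GLW} presented a proof that $(t+1)^2$ nodes suffice for every $t$. Xu and Xu \cite{XX} obtained the asymptotic constant $4/(\pi\sqrt3)=0.735\ldots$, and announced $0.616\ldots$ In the other direction, the constant is at least $1/4$ on the sphere \cite{DGS} and on every surface \cite{St}. See \cite{XX} for slightly better lower bounds on the sphere.

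Here we show that for generic metrics the count is exact, for arbitrarily large $L$. There are two ingredients. The first holds for every metric. Note that $5/(4\pi)=0.397\ldots$ is smaller than $1/2$.

\begin{theorem}\label{near}
Let $g\in\G$ and $c>5/(4\pi)$. There is a constant $C$ with the following property. For every $A>0$ and every sufficiently large $N$ there are points $x_1,\ldots,x_N$, with mutual distances at least $C^{-1}N^{-1/2}$ and covering radius at most $CN^{-1/2}$, such that whenever $c\dim\Pi_L\le N$,
\[
\Big|\frac1N\sum_{j=1}^Nf(x_j)\Big|\le N^{-A}\|f\|_2\quad\text{for all }f\in\Pi_L^0 .
\]
\end{theorem}

With arbitrary weights one could glue lattices by a partition of unity. With equal weights, the curvature and the topology of $\M$ force any lattice-like arrangement to have defects, and the difficulty is to make these invisible to $\Pi_L$ to all orders.

The second ingredient removes the error by a small change of the metric, and makes the resulting design survive further changes. Let $\G_n$ be the open set of metrics with $\lambda_n<\lambda_{n+1}$. For $g\in\G_n$ let $E_n(g)=\operatorname{span}\{\varphi_1,\ldots,\varphi_n\}$. By a design for $E_n$ we mean a $\lambda_n$-design.

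\begin{theorem}\label{stable}
Let $g\in\G$ and let $r$ be a positive integer. If $n$ is sufficiently large and $\lambda_{n+1}(g)-\lambda_n(g)\ge1/n$, then there is a nonempty open subset of $\G_n$, within distance $n^{-r}$ of $g$ in $\mathcal C^r$, in which every metric has a design for $E_n$ with $\lceil n/2\rceil$ nodes.
\end{theorem}

Our main result follows.

\begin{theorem}\label{main}
For a residual set of metrics on $\M$, the inequality
\[
N(L)\ge\Big\lceil\frac{\dim\Pi_L-1}{2}\Big\rceil
\]
holds for every $L$, and equality holds for arbitrarily large $L$. In particular
\[
\liminf_{L\to+\infty}\frac{N(L)}{\dim\Pi_L}=\frac12,\qquad
\liminf_{L\to+\infty}\frac{N(L)}{L^2}=\frac{\operatorname{area}(\M)}{8\pi}.
\]
\end{theorem}

On the round sphere the gap condition of Theorem \ref{stable} holds for $n=t(t+2)$. Together with Proposition \ref{lower}, this shows that the number of Hardin and Sloane is the exact threshold for designs that are stable under changes of the metric.

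\begin{corollary}
For every $r$ and all large $t$ there is a nonempty open set of metrics on the sphere, within distance $t^{-r}$ of the round one in $\mathcal C^r$, which have designs for $E_{t(t+2)}$ with $\lceil t(t+2)/2\rceil$ nodes. No nonempty open set of metrics has such designs with fewer nodes.
\end{corollary}

We do not prove the conjecture of Hardin and Sloane itself, since the round metric is not generic. Nor do we determine the upper limit of $N(L)/\dim\Pi_L$, or treat higher dimensions.

Several tools below are classical. Transversality for eigenfunctions of generic metrics goes back to Uhlenbeck \cite{U}. The quadrature formulas \eqref{clark} are instances of the measures of Clark \cite{Cl}, and reaching a prescribed mean by fast oscillations is the basic device of convex integration \cite{Gro}. The resolution of a full rotation into twelve shears is familiar in integral affine geometry \cite{KS}. Nodes arranged in rows and estimated by Poisson summation are also used in \cite{XX}.

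\section{Preliminaries on diffusion polynomials}

We write $e(t)=\exp(2\pi it)$ and $\widehat u(\xi)=\int u(x)e(-\xi\cdot x)dx$. The spectrum of $u$ is the support of $\widehat u$. A quantity depending on a large parameter $R$ is \emph{negligible} if it is $O(R^{-k})$ for every $k$. A function of $y$ is negligible on a set if it and each of its derivatives are $O((R+|y|)^{-k})$ there for every $k$. We shall use Weyl's law \cite{HOR},
\[
\dim\Pi_L\sim\operatorname{area}(\M)L^2/(4\pi).
\]
We fix a real analytic structure on $\M$. Analytic functions and analytic metrics are dense among the smooth ones \cite{Gra}, and the eigenfunctions of an analytic metric are analytic.

\begin{lemma}\label{local}
Let $\chi$ be a smooth function compactly supported in a chart. Let $\Omega\subset\R^2$ be an open set containing every covector $\xi$ such that $|\xi|_x\le1$ for some $x\in\operatorname{supp}\chi$. If $f\in\Pi_{2\pi R}$ and $\|f\|_2\le1$, then $\chi f$ is the sum of a Schwartz function with spectrum in $R\Omega$ and a negligible function. This holds uniformly on compact sets of metrics that satisfy the hypothesis.
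\end{lemma}

\begin{proof}
Take an open set $\Omega'$, relatively compact in $\Omega$, that still satisfies the hypothesis. If $\xi\notin R\Omega'$ and $\lambda_k\le2\pi R$, then $\sigma(x)=4\pi^2|\xi|_x^2-\lambda_k^2\ge c(R+|\xi|)^2$ on $\operatorname{supp}\chi$. For any amplitude $a$ supported there,
\[
a\,e(-\xi\cdot x)=(\Delta-\lambda_k^2)\big(\sigma^{-1}a\,e(-\xi\cdot x)\big)+a_1e(-\xi\cdot x),
\]
where $a_1$ and its derivatives gain a factor $(R+|\xi|)^{-1}$. The first term is orthogonal to $\varphi_k$. Iterating, $\widehat{\chi\varphi_k}(\xi)$ is smaller than any power of $(R+|\xi|)^{-1}$. The same applies to its derivatives in $\xi$. Now add up the $O(R^2)$ eigenfunctions and use a smooth cutoff in frequency.
\end{proof}

\begin{lemma}\label{jets}
Given $g$ and $C_1$, there are $J$ and $C$ such that for large $L$, for every finite set $X$ with covering radius at most $C_1/L$, and for every $f\in\Pi_L$,
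\[
\|f\|_\infty\le C\max_{y\in X}\sum_{k\le J}|\nabla^kf(y)|.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{local} and Bernstein's inequality in a fixed finite atlas. For $L$ large, the directional derivatives of $f$ of order $J+1$ are at most $2(C_0L)^{J+1}\|f\|_\infty$, with $C_0$ independent of $J$. Expand $f$ by Taylor's formula from the point of $X$ nearest to a maximum point of $|f|$. The remainder is at most $2C_2^{J+1}\|f\|_\infty/(J+1)!$, with $C_2$ independent of $J$. For $J$ large this is less than $\|f\|_\infty/2$.
\end{proof}

\section{Estimates on conformal variations}

For $g\in\G_n$ let $P_g$ be the spectral projection onto $E_n(g)$. It is a contour integral of the resolvent. Hence for smooth $f$ the function $P_gf$ depends continuously on $g$, and smoothly on the parameters of a smooth finite dimensional family of metrics \cite{Ka}. Let $\nu=N^{-1}\sum_j\delta_{x_j}$. For $g'$ near $g$, the points $x_j$ form a design for $E_n(g')$ if and only if $\nu(P_{g'}f)=0$ for all $f\in E_n(g)$.

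If $|h|<1$, the metric $g/(1+h)$ has Laplacian $(1+h)\Delta$. Let $D_h$ be the derivative of $P_{g/(1+th)}$ at $t=0$. It is linear in $h$, and we extend it to complex $h$. Differentiating the commutation of the Laplacian with the projection, we find
\begin{equation}\label{variation}
D_h\varphi_k=-(\Delta-\lambda_k^2)^{-1}(I-P_g)(h\Delta\varphi_k),\qquad 1\le k\le n .
\end{equation}

Fix $y\in\M$ and a unit vector $\eta$ at $y$, and let $\psi(x)=\eta\cdot x$ in normal coordinates centered at $y$. Let $a$ be a smooth function, supported in a small coordinate disc and equal to $1$ near $y$. For $\omega\ge1$ we call $h=ae^{i\omega\psi}$ a \emph{wave at $y$}. Put $T=-2i\nabla\psi\cdot\nabla+i\Delta\psi$, and define differential operators by $A_{-1}=0$ and
\[
|\nabla\psi|^2A_0=a,\qquad |\nabla\psi|^2A_m=-TA_{m-1}-[\Delta,A_{m-2}].
\]
The operator $A_m$ has order at most $m$ and vanishes outside $\operatorname{supp}a$. At $y$ its principal part is $(2i\partial_\eta)^m$, and its coefficients there do not depend on $a$ and are bounded uniformly in $y$ and $\eta$.

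\begin{lemma}\label{expansion}
For every $J$ there is $B$ such that, for $f\in E_n(g)$ with $\|f\|_2\le1$ and for $\ell=0,1$,
\[
\Big\|D_hf+e^{i\omega\psi}\sum_{m=0}^J\omega^{-m-2}A_m\Delta f\Big\|_{\mathcal C^\ell}\le B\,\omega^{\ell-J-3}.
\]
If $g$ is fixed, $n$ is large, $\lambda_{n+1}-\lambda_n\ge1/n$ and $|\nabla^ka|\le C_kn^{k/2}$ for all $k$, one can take $B=n^{C}$, with $C$ depending only on $g$ and $J$.
\end{lemma}

\begin{proof}
If $\Delta\varphi=\lambda^2\varphi$, then for any differential operator $A$,
\[
(\Delta-\lambda^2)(e^{i\omega\psi}A\varphi)=e^{i\omega\psi}\big(\omega^2|\nabla\psi|^2A+\omega TA+[\Delta,A]\big)\varphi .
\]
Thus $u_k=e^{i\omega\psi}\sum_{m\le J+5}\omega^{-m-2}A_m\Delta\varphi_k$ satisfies $(\Delta-\lambda_k^2)u_k=h\Delta\varphi_k+r_k$, where $\|r_k\|_{H^3}=O(\omega^{-J-3})$. By \eqref{variation},
\[
D_h\varphi_k+u_k=P_gu_k+(\Delta-\lambda_k^2)^{-1}(I-P_g)r_k .
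\]
The first term on the right decays faster than any power of $\omega$, by integration by parts. The second is $O(\omega^{-J-3})$ in $H^3\subset\mathcal C^1$. The terms of $u_k$ with $m>J$ are $O(\omega^{\ell-J-3})$ in $\mathcal C^\ell$. The constants involve only finitely many derivatives of $a$ and of $\varphi_1,\ldots,\varphi_n$, and the inverse of the spectral gap. This gives the last assertion.
\end{proof}

In particular, $D_hf$ and its gradient decay rapidly in $\omega$ outside $\operatorname{supp}a$. Below, $\partial_v$ denotes the derivative along a tangent vector $v$ at $y$.

\begin{lemma}\label{detect}
Let $g\in\G_n$ be analytic, let $0\neq f\in E_n(g)$, and let $h$ be a wave at $y$.

\textup{(a)} If $(\alpha,v)\ne(0,0)$, then for some $\eta$ the quantity $\alpha D_hf(y)+\partial_vD_hf(y)$ does not decay rapidly as $\omega\to+\infty$.

\textup{(b)} If $v\ne0$, if $\Delta f$ or its gradient is nonzero at $y$, and if $f'\in E_n(g)$, then for some $\eta$ the quantity $\partial_vD_hf(y)-D_hf'(y)$ does not decay rapidly.

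\textup{(c)} For any points $x_1,\ldots,x_N$, the map $h\mapsto\nu\circ D_h$ from real smooth functions to $E_n(g)^*$ is onto.
\end{lemma}

\begin{proof}
The function $\Delta f$ is analytic and nonzero. Let $q$ be the first nonzero homogeneous term of its Taylor series at $y$, and let $m$ be its degree. By Lemma \ref{expansion},
\begin{align*}
D_hf(y)&=-(2i)^mm!\,q(\eta)\,\omega^{-m-2}+O(\omega^{-m-3}),\\
\partial_vD_hf(y)&=-c(\eta)\,\omega^{-m-1}+O(\omega^{-m-2}).
\end{align*}
Here $c(\eta)=i(v\cdot\eta)q$ if $m=0$, while for $m\ge1$
\begin{align*}
c(\eta)&=i(v\cdot\eta)(2i\partial_\eta)^mq+\partial_v(2i\partial_\eta)^{m-1}q\\
&=(2i)^{m-1}(m-1)!\,\big(\partial_vq(\eta)-2m(v\cdot\eta)q(\eta)\big).
\end{align*}
The last bracket is the restriction to the unit circle of $\partial_v(q/|\eta|^{2m})$. If $v\neq0$ it is not identically zero, because $q/|\eta|^{2m}$ is homogeneous, nonzero, and tends to zero at infinity. This proves (a).

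In (b) we have $m\le1$ and $D_hf'(y)=-\Delta f'(y)\omega^{-2}+O(\omega^{-3})$. If $m=0$, the term of order $\omega^{-1}$ cannot cancel. If $m=1$, then $c(\eta)$ is not constant on the unit circle, so the terms of order $\omega^{-2}$ cannot cancel for all $\eta$.

Finally, suppose that $\nu(D_hf)=0$ for all $h$. Waves at $x_1$ whose support contains no other node contradict (a) unless $f=0$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $2N<n$. The metrics in $\G_n$ that have a design for $E_n$ with $N$ nodes form a relatively closed set, and it suffices to show that its interior is empty. Otherwise the interior contains an analytic metric $g$. By Lemma \ref{detect}(c) and the compactness of $\M^N$, there are functions $h_1,\ldots,h_s$ such that
\[
(p,x_1,\ldots,x_N)\mapsto\Big(\sum_jP_{g/(1+\sum p_ih_i)}\varphi_k(x_j)\Big)_{k=1}^n
\]
is a submersion for small $p\in\R^s$. Its zero set is a manifold of dimension $s+2N-n<s$. Its projection to $\R^s$ has measure zero, and so cannot contain a neighborhood of the origin.
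\end{proof}

\section{Quadrature on the line}

The nodes in Theorem \ref{near} will lie along rows, and we shall need to change the number of nodes in each row by a prescribed bounded amount. To do so we let the densities $a_j$ and the heights $y_j$ of the rows vary. The following lemma says that this can be done while every cross section remains a quadrature formula.

\begin{lemma}\label{slip}
Let $0<\beta<1$, $0<r<r'$, and $\varepsilon,K,A>0$. There is a function $b\in\mathcal C_c^\infty((0,1)\times(-r',r'))$ with the following property. Let $R$ be large, and let $\theta_j$ be real numbers with $|\theta_j|\le K$, and $\theta_j=0$ for $|j|>rR$. Then there are a number $\sigma=O(1/R)$ and smooth functions $a_j,y_j$ on $[0,1]$, $j\in\Z$, such that:
\begin{enumerate}
\item[(i)] $a_j(s)=1$ and $y_j(s)=j$ if $s$ is near $0$ or $1$, or if $|j|\ge r'R$;
\item[(ii)] $|a_j-1|\le\varepsilon$, $|y_{j+1}-y_j-1|\le\varepsilon$, $y_j-j=O(1)$, and the derivatives of $a_j$ and $y_j$ of order $k\ge1$ are $O(R^{k/2})$;
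\item[(iii)] $\int_0^1(a_j(s)-1)ds=\theta_j/R$;
\item[(iv)] for every $s$ and every Schwartz function $u$ with spectrum in $[-\beta,\beta]$,
\[
\sum_ja_j(s)u(y_j(s))=\int_\R u(y)\big(1+\sigma b(s,y/R)\big)dy+O(R^{-A}\|\widehat u\|_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{A family of exact formulas.} Fix an integer $p\ge8$ with $2/p<1-\beta$. Let $G$ be a function with small supremum norm and spectrum in $[0,2/p]$. Put $\psi=-\pi^{-1}\arg(1+G)$. By Bernstein's inequality $\psi'$ is small, so that $y\mapsto y+\psi(y)$ has an inverse $Y_G$. For $k\ge1$ the function
\[
e(k(y+\psi(y)))=e(ky)(1+\overline G)^k(1+G)^{-k}
\]
has spectrum in $[k(1-2/p),+\infty)$. Therefore, for $u$ as in (iv), Poisson summation and a change of variables give
\begin{equation}\label{clark}
\sum_jY_G'(j)u(Y_G(j))=\sum_{k\in\Z}\int u(y)e(k(y+\psi(y)))dy=\int u(y)dy .
\end{equation}

Choose $r<r_1<r_2<r'$ and a smooth function $\chi$, supported in $(-r_2,r_2)$ and equal to $1$ on $[-r_1,r_1]$. Let $\chi_R$ have spectrum in $[-1/p,1/p]$ and differ from $\chi(y/R)$ by a negligible function. Let $w_1,w_2,w_3\in\mathcal C_c^\infty(0,1)$ be nonnegative, with disjoint supports and integral $1$. Let $\kappa>0$ be a small constant. For small Schwartz functions $F=(F_m)_{0\le m\le p/2}$ with spectra in $[0,2/p]$, set
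\begin{gather*}
G(y;s,\vartheta)=w_1(s)\Big(\kappa\chi_R(y)e(y/p+\vartheta)+\sum_mF_m(y)e(-m\vartheta)\Big),\\
W(F)_j=\int_0^1\!\!\int_0^1\big(Y'_{G(\cdot;s,\vartheta)}(j)-1\big)d\vartheta\,ds .
\end{gather*}
We want to make $W(F)_j$ equal to $\theta_j/R$, up to a slowly varying sequence.

\emph{The linearization.} Let $W_0$ be the differential of $W$ at $F=0$, computed with $\chi_R$ replaced by $1$. The base function is then $G_0=\kappa w_1z$, where $z=e(y/p+\vartheta)$. A variation $\dot G$ produces the variation
\[
\dot Y'=2\operatorname{Re}\frac{d}{dt}\Big(\frac{Y'\,\dot G(Y)}{2\pi i\,(1+G_0(Y))}\Big),\qquad Y=Y_{G_0}(t).
\]
Take $\dot G=w_1e(\eta y-m\vartheta)$ and put $\zeta=\eta+m/p$. The fraction, multiplied by $e(-\zeta t)$, depends on $t$ and $\vartheta$ only through $t/p+\vartheta$. Its mean in $\vartheta$ is therefore its mean in $t$, and we compute this by the substitution $t=y+\psi(y)$. The result is
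\[
(W_0F)_j=2\operatorname{Re}\sum_m\int\mu_m(\zeta)\widehat F_m(\zeta-m/p)e(\zeta j)d\zeta,
\]
where, with $[z^m]$ denoting a Laurent coefficient on the unit circle,
\begin{align*}
\mu_m(\zeta)&=\zeta\int_0^1w_1\,[z^m]\big((1+\kappa w_1z)^{\zeta-1}(1+\kappa w_1/z)^{-\zeta}\big)ds\\
&=\zeta\Big(\kappa^m\binom{\zeta-1}{m}\int_0^1w_1^{m+1}ds+O(\kappa^{m+2})\Big).
\end{align*}
We fix $\kappa$ so small that $\mu_m(\zeta)/\zeta$ does not vanish on $[0,3/4]$ for any $m\le p/2$, and that $|Y_G'-1|\le\varepsilon/2$ for all sufficiently small $F$.

Let $\tau=R^{-1/10}$. Choose real smooth functions $\varpi$ and $\varpi_m$, $0\le m\le p/2$, so that the integer translates of $\varpi(\zeta)+\sum_m(\varpi_m(\zeta)+\varpi_m(-\zeta))$ add up to $1$. We take for $\varpi$ the dilate by $\tau$ of a fixed even cutoff equal to $1$ on $[-1,1]$. We take $\varpi_m$ supported in $[m/p,(m+2)/p]$, vanishing on $[-\tau,\tau]$, with derivatives of order $k$ bounded by $C_k\tau^{-k}$. For a rapidly decreasing real sequence $d$, let $\widehat d(\zeta)=\sum_jd_je(-\zeta j)$, and define $Sd=(F_m)$ and $d^\flat$ by
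\[
\widehat F_m(\zeta-m/p)=\widehat d(\zeta)\varpi_m(\zeta)/\mu_m(\zeta),\qquad
d^\flat(y)=\int\widehat d(\zeta)\varpi(\zeta)e(\zeta y)d\zeta .
\]
Then $(W_0Sd)_j=d_j-d^\flat(j)$. The kernel of $S$ is $O(\tau^{-1}(1+\tau|y-j|)^{-k})$ for every $k$. Hence $\|Sd\|_\infty\le C\tau^{-2}\|d\|_\infty$. Also, the derivative of $d^\flat$ of order $k$ is $O(\tau^k\|d\|_\infty)$.

\emph{The iteration.} Start with $F^{(0)}=0$ and $d^{(0)}=\theta/R$, and put
\[
F^{(i+1)}=F^{(i)}+Sd^{(i)},\qquad
d^{(i+1)}=W(F^{(i)})+W_0Sd^{(i)}-W(F^{(i+1)}).
\]
The number $W(F)_j$ depends only on the values of $G$ and $G'$ at bounded distance from $j$. By induction, $d^{(i)}$ is negligible for $|j|>rR+i\sqrt R$. In the remaining range $\chi_R-1$ is negligible, and $\|F^{(i)}\|_\infty=O(\tau^{-2}/R)$. Taylor's formula and Bernstein's inequality then give
\[
\|d^{(i+1)}\|_\infty\le C\tau^{-4}R^{-1}\|d^{(i)}\|_\infty=CR^{-3/5}\|d^{(i)}\|_\infty,
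\]
up to a negligible term. After a number $I$ of steps depending only on $A$, we obtain $F=F^{(I)}$ with
\[
\theta_j/R-W(F)_j=\sum_{i<I}(d^{(i)})^\flat(j)-W(0)_j+O(R^{-A-2}).
\]
When $F=0$, the function $Y_G(t)-t$ is, up to a negligible error, a smooth function of $t/R$, $t/p+\vartheta$ and $s$, with derivatives bounded uniformly in $R$. Its mean in $\vartheta$ depends on $t$ only through $t/R$. Consequently
\begin{equation}\label{residual}
\theta_j/R-W(F)_j=q(j)+O(R^{-A-2}),
\end{equation}
where $q^{(k)}=O(\tau^k/R)$ for all $k\ge0$, and $q$ is negligible for $|y|\ge r_2R$.

\emph{Conclusion.} Fix $b_0\in\mathcal C_c^\infty(-r_2,r_2)$ with integral $1$, and set
\[
\sigma=\frac1R\int q,\qquad v(y)=\int_{-\infty}^y\big(q(t)-\sigma b_0(t/R)\big)dt,\qquad b(s,y)=w_3(s)b_0(y).
\]
Then $\sigma=O(1/R)$, $v=O(1)$, $v^{(k+1)}=O(\tau^k/R)$, and $v$ is negligible for $|y|\ge r_2R$. Define
\[
(y_j(s),a_j(s))=
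\begin{cases}
(Y_G(j),Y_G'(j)),\ \ G=G(\cdot\,;s,\sqrt R\,s),& s\in\operatorname{supp}w_1,\\
(j+w_2(s)v(j),\,1+w_2(s)v'(j)),& s\in\operatorname{supp}w_2,\\
(j,\,1+\sigma b(s,j/R)),&\text{otherwise}.
\end{cases}
\]
Property (ii) is clear. Expanding in a Fourier series in $\vartheta$ and integrating by parts in $s$, we see that the first case contributes $W(F)_j$ to the integral in (iii), up to a negligible error. The other two contribute $q(j)$. By \eqref{residual}, (iii) holds with an error $O(R^{-A-2})$.

Property (iv) is \eqref{clark} in the first case, and follows from Poisson summation in the third. In the second case, let $|\eta|\le\beta$ and $U=(1+w_2v')e(\eta w_2v)-1$. Then
\[
\sum_j\big(a_je(\eta y_j)-e(\eta j)\big)=\sum_k\widehat U(k-\eta).
\]
The term $k=0$ vanishes, by the substitution $y=t+w_2v(t)$. The others have a negligible sum, because $U^{(\ell)}=O(\tau^\ell)$, $U$ is negligible for $|t|\ge r_2R$, and $|k-\eta|\ge1-\beta$. Integrating against $\widehat u(\eta)$ and using $\sum_ju(j)=\int u$, we get (iv).

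Finally, replace $(y_j,a_j)$ by $(j,1)$ for $|j|\ge r'R$, which is a negligible change. For the other $j$, add to $a_j$ the multiple of $w_3$ that makes (iii) exact. These changes preserve (ii) and (iv).
\end{proof}

\section{Proof of Theorem \ref{near}}

Fix $\rho$ and $\beta$ with
\[
5/4<\rho<\pi c,\qquad \sqrt5/(2\sqrt\rho)<\beta<1,
\]
and let $\varepsilon>0$ be sufficiently small in terms of $c,\rho,\beta$. Call a lattice in a cotangent plane \emph{admissible} if it has covolume $1$, its nonzero elements are longer than $1-\varepsilon$, and it has a basis of elements shorter than $\sqrt5/2+\varepsilon$.

\begin{lemma}\label{field}
There are finitely many disjoint closed squares $H\subset\M$, and a smooth field $\Gamma$ of admissible lattices on a neighborhood of the complement of their interiors, with the following property. Each $H$ is a coordinate square in an area preserving chart $(X,Y)$ in which the metric is $\varepsilon$-close to the Euclidean one. Near $\partial H$ the lattice $\Gamma$ is generated by $dY$ and $dX+t\,dY$, where locally $t$ is a function of $Y$.
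\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of lattices of covolume $1$ in $\R^2$ with no nonzero vector shorter than $1$. If the shortest vector of such a lattice has squared length $u$, then $1\le u\le2/\sqrt3$. It can be completed to a basis by a vector of squared length at most $1/u+u/4\le5/4$.

The space $SL_2(\R)/SL_2(\Z)$ of all lattices of covolume $1$ retracts onto $\mathcal K$. Indeed, outside $\mathcal K$ the shortest vector is unique up to sign, and one can stretch it to length $1$ while shrinking the orthogonal direction. Set
\[
A_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad B_t=\begin{pmatrix}1&0\\-t&1\end{pmatrix},\qquad 0\le t\le1 .
\]
The loops $\mathbf a=A_t\Z^2$ and $\mathbf b=B_t\Z^2$ lie in $\mathcal K$. The product $\mathbf{aba}$ lifts to the path $A_t$, $B_tA_1$, $A_tB_1A_1$. This path ends at the rotation through $-\pi/2$, and its first column turns through the angle $-\pi/2$. Thus a full rotation of $\Z^2$ is homotopic in $\mathcal K$ to $(\mathbf{aba})^{\pm4}$.

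Take a vector field on $\M$ with nondegenerate zeros. Away from the zeros it determines a field of unit square lattices. Around each zero choose a small area preserving, almost isometric chart. On a circle about the zero, the field is homotopic through admissible lattices to a full rotation of $\Z^2$. It therefore extends to the disc with twelve squares removed, in such a way that around each square it describes one of the loops $\mathbf a^{\pm1},\mathbf b^{\pm1}$. We may let it be constant near three sides of the square and describe the loop along the fourth, chosen so that $t$ depends only on $Y$; for $\mathbf a$ we first interchange $X$ and $Y$. Admissibility is an open condition among lattices of covolume $1$, so the field can be smoothed away from the squares.
\end{proof}

\emph{Making the lattices integrable.} We regard $\Gamma$ as a local system. For a local section $\gamma$, let $\theta(\gamma)$ be the corresponding $1$-form multiplied by $\sqrt\rho$. These forms are closed near the squares. Cover the support of $d\theta$ by a nonempty family of discs $B_i$ of small radius $\delta$, with bounded overlap and away from the squares. Let $\phi_i$ be a subordinate partition of unity on that support, with derivatives of order $k$ bounded by $C_k\delta^{-k}$.

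In $B_i$ choose a basis $\gamma_1,\gamma_2$ of $\Gamma$ as in the definition of admissibility. Choose also two discs $H_{i,1},H_{i,2}\subset B_i$ whose radius is a fixed small multiple of $\delta$. By bounded overlap, we can arrange that all the discs $100H_{i,a}$ are disjoint. Subtract from $\phi_i\,d\theta(\gamma_a)$ a bump form in the interior of $H_{i,a}$ with the same integral. By the Poincar\'e lemma with compact supports, rescaled to $B_i$, the difference is $d\sigma_i(\gamma_a)$, where $\sigma_i(\gamma_a)$ is supported in $B_i$, has size $O(\delta)$, and has derivatives $O(1)$. Extend $\sigma_i$ linearly in $\gamma$ and put $\widetilde\theta=\theta-\sum_i\sigma_i$.

Call the squares and the discs $H_{i,a}$ \emph{holes}, and let $\M'$ be the complement of their interiors. On $\M'$ the forms $\widetilde\theta(\gamma)$ are closed. Near each hole $H$ there are a primitive section $\gamma_H$ and a function $\Psi$, defined also inside $H$, such that $d\Psi=\widetilde\theta(\gamma_H)$ outside $H$. For a square take $\Psi=\sqrt\rho\,Y$, and for $H_{i,a}$ take $\gamma_H=\gamma_{3-a}$. If $\delta$ is small,
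\begin{equation}\label{lengths}
|\widetilde\theta(\gamma)|>\sqrt\rho\,(1-2\varepsilon)\ \ (\gamma\neq0),\qquad
1-2\varepsilon<|d\Psi|/\sqrt\rho<\sqrt5/2+2\varepsilon .
\end{equation}
The density $m=|\widetilde\theta(\gamma_1)\wedge\widetilde\theta(\gamma_2)|$ does not depend on the basis, and it extends across the squares as $\rho$ times the area. Its ratio to the area is $\rho+O(\delta)$, and the gradient of this ratio is $O(1)$. From now on $\delta$ is fixed and small.

The class of $\widetilde\theta$ lies in the subspace of $H^1(\M';\operatorname{Hom}(\Gamma,\R))$ on which the period of $\gamma_H$ along $\partial H$ vanishes for every hole. This subspace is defined over $\mathbb Q$. After adding an arbitrarily small closed form, and changing $\Psi$ and $m$ accordingly, we may assume that the class is rational. Then for some integer $q$ there are local primitives $\Phi$ of $\widetilde\theta$ on $\M'$ whose differences lie in $q^{-1}\operatorname{Hom}(\Gamma,\Z)$. Enlarging $q$ and adding small constants to the functions $\Psi$, we may also assume that $\Psi\equiv\Phi(\gamma_H)$ modulo $q^{-1}\Z$ near each hole. For multiples $R$ of $q$, the set
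\[
\Lambda_R=\{x\in\M':R\Phi(\gamma)(x)\in\Z\text{ for all }\gamma\}
\]
is well defined.

\emph{Filling the holes.} Near each hole take almost isometric coordinates $(X,Y)$ in which $d\Psi$ is almost a constant multiple of $dY$. Surround the hole by a box $U=\{|X|<r_0,\ |\Psi|<r''\}$, so that the boxes are disjoint. The hole is contained in a smaller box $\{|X|\le r_0',\ |\Psi|\le r\}$, and we fix $r<r'<r''$.

In $U$ use the coordinates $(x,y)$ determined by $y=\Psi$, by $m=|dx\wedge dy|$, and by $x=0$ on $\{X=0\}$. By \eqref{lengths} and the choice of $\beta$, we have $(1+\varepsilon)|\partial_x|<\beta$ in $U$, and $(1+\varepsilon)|\partial_y|<\beta$ on $\{x=0\}$. Hence the latter inequality also holds on a strip $0\le x\le w$, for some small $w>0$ independent of $R$.

Outside the smaller box, $\Lambda_R$ lies on the rows $y=j/R$. On row $j$ it is given by $Rx\in\alpha_j+\Z$ near the left end, and by $Rx\in\alpha_j'+\Z$ near the right end. For $|j|>rR$ the row is uninterrupted and $\alpha_j=\alpha_j'$. Choose bounded numbers $\theta_j$, vanishing for $|j|>rR$, with
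\begin{equation}\label{phases}
w\theta_j\equiv\alpha_j-\alpha_j'\pmod1 ,
\end{equation}
and apply Lemma \ref{slip}. Extend $a_j$ and $y_j$ by $1$ and $j$ outside $[0,1]$, and put
\[
\phi_j(x)=-\alpha_j+R\int_0^xa_j(t/w)dt .
\]
In $U$ replace $\Lambda_R$ by the points $(x,y_j(x/w)/R)$ with $\phi_j(x)\in\Z$. By (i), (iii) and \eqref{phases}, these agree with $\Lambda_R$ near $\partial U$. Doing this in every box we obtain a finite set $Z\subset\M$. By (ii), its separation and its covering radius are comparable to $1/R$, with constants independent of $A$. Let $m_R$ be the density equal to $(1+\sigma b(x/w,y))m$ in the boxes and to $m$ elsewhere.

\emph{The error.} Let $g'$ range over a compact set of metrics whose norms differ from those of $g$ by a factor at most $1+\varepsilon$. We claim that, for $f\in\Pi_{2\pi R}(g')$ with $\|f\|_2\le1$,
\begin{equation}\label{claim}
\sum_{z\in Z}f(z)=R^2\int_\M f\,m_R+O(R^{C-A}),
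\end{equation}
where $C$ does not depend on $A$. It suffices to prove this for $u=\chi f$, where $\chi$ belongs to a fine partition of unity independent of $R$.

Suppose first that $Z=\Lambda_R$ and $m_R=m$ on the support of $\chi$. In the chart $\Phi$ the sum equals $R^2\sum_{k\in\Z^2}\widehat u(Rk)$. By \eqref{lengths} and Lemma \ref{local}, the terms with $k\ne0$ have a negligible sum.

Otherwise the support lies in a box. If it meets the strip, use the coordinates $(x,y)$. If it does not, the rows are straight there, and we subtract from $x$ a constant multiple of $y$ so that $\partial_y$ becomes almost orthogonal to them. This changes only the constants $\alpha_j$, $\alpha_j'$. In both cases $(1+\varepsilon)|\partial_x|$ and $(1+\varepsilon)|\partial_y|$ are less than $\beta$ on the support. By Lemma \ref{local} we may replace $u$ by $\chi_1u^\flat$, where $\chi_1$ is a fixed cutoff, $u^\flat$ has spectrum in $R[-\beta,\beta]^2$, and $(1-\chi_1)u^\flat$ is negligible. Poisson summation along each row turns the sum into
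\[
R\sum_j\sum_{k\in\Z}\int(\chi_1u^\flat)\big(x,y_j(x/w)/R\big)\,a_j(x/w)\,e(k\phi_j(x))\,dx .
\]
For $k\ne0$, write $u^\flat$ as a Fourier integral. The resulting phases are
\[
k\phi_j(x)+R\xi x+\eta\,y_j(x/w),\qquad|\xi|,|\eta|\le\beta .
\]
By (ii), and since $\beta<1-\varepsilon$, their first derivatives are at least a constant times $|k|R$ in modulus. Their derivatives of order $\ell\ge2$ are $O(|k|R^{(\ell+1)/2})$, and the derivatives of order $\ell$ of the amplitudes are $O(R^{\ell/2})$. Each integration by parts therefore gains a factor $|k|^{-1}R^{-1/2}$, and these terms have a negligible sum. For $k=0$, apply (iv) for each fixed $x$. This gives $R^2\int u\,m_R+O(R^{C-A})$ and proves \eqref{claim}.

\emph{The number of nodes.} Taking $f$ constant in \eqref{claim}, we get $\#Z=R^2\int m+O(R)$. Given a large $N$, choose a multiple $R$ of $q$ such that $N=R^2\int m+O(R)$. Adding an integer to $w\theta_j$ preserves \eqref{phases} and adds that number of nodes to row $j$. In one box there are at least a constant times $R$ rows with $|j|\le rR$. We can therefore arrange that $\#Z=N$ while keeping the $\theta_j$ bounded.

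\emph{Correcting the density.} Write $m_R$ as a constant times $\varrho\,d\mu$, where $\mu$ is the area and $\varrho$ has mean $1$. For large $R$ we have $\|\varrho-1\|_\infty=O(\delta)$ and $\|\nabla\varrho\|_\infty=O(1)$. Hence $\varrho-1$ is $O(\delta^{1/2})$ in $\mathcal C^{1/2}$, with constants independent of $\delta$.

Following Moser \cite{Mo}, solve $\Delta u=1-\varrho$. Let $T$ be the flow at time $1$ of the vector field $\nabla u/((1-t)\varrho+t)$, so that $T^*d\mu=\varrho\,d\mu$. By the Schauder estimates this field is $O(\delta^{1/2})$ in $\mathcal C^1$. For fixed $\delta$ it is bounded in $\mathcal C^\infty$ uniformly in $R$. Thus, if $\delta$ was chosen small enough, \eqref{claim} applies to $g'=T^*g$.

Let the nodes $x_j$ be the points of $T(Z)$. If $f\in\Pi^0_{2\pi R}(g)$, then $f\circ T\in\Pi_{2\pi R}(g')$ and $\int(f\circ T)m_R=0$. Hence
\[
\sum_jf(x_j)=O(R^{C-A})\|f\|_2,
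\]
and $A$ is arbitrary. Finally, $N\le(1+\varepsilon)\rho R^2\operatorname{area}(\M)$, while $\dim\Pi_{2\pi R}\sim\pi R^2\operatorname{area}(\M)$. Since $(1+\varepsilon)\rho<\pi c$, the condition $c\dim\Pi_L\le N$ implies $L\le2\pi R$ for large $N$. \qed

\section{Proof of Theorems \ref{stable} and \ref{main}}

Theorem \ref{main} is a quick consequence of Theorem \ref{stable}. By Weyl's law, every metric has $\lambda_{n+1}-\lambda_n\ge1/n$ for infinitely many $n$. For each $n_0$, consider the metrics that, for some $n\ge n_0$, belong to $\G_n$ and have a design for $E_n$ with $\lceil n/2\rceil$ nodes. By Theorem \ref{stable}, the interior of this set is dense in $\G$. Intersect these interiors with the residual set of Proposition \ref{lower}, and take $L=\lambda_n$, so that $\dim\Pi_L=n+1$. This proves Theorem \ref{main}.

Theorem \ref{stable} follows at once from the next two lemmas.

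\begin{lemma}\label{exact}
Under the assumptions of Theorem \ref{stable}, there are a metric $g_1\in\G_n$, within distance $n^{-r}/2$ of $g$ in $\mathcal C^r$, and $N=\lceil n/2\rceil$ distinct points that form a design for $E_n(g_1)$. Moreover, at $g_1$ the map $h\mapsto\nu\circ D_h$ is onto.
\end{lemma}

\begin{proof}
Apply Theorem \ref{near} with $5/(4\pi)<c<1/2$ and $L=\lambda_n$, which is comparable to $\sqrt n$. The exponent $A$ will be chosen last, and the exponents $C$ below do not depend on it. Let $J$ be given by Lemma \ref{jets} for the resulting nodes.

At each node take a cutoff $a$ at scale $n^{-1/2}$ whose support contains no other node. Consider the waves with $\omega\in\{\omega_0,2\omega_0,\ldots,(J+1)\omega_0\}$, and with $\eta$ in a fixed set of $J+1$ pairwise independent directions. Let $h_1,\ldots,h_s$ be their real and imaginary parts, so that $s=O(n)$. For $f\in E_n(g)$ with $\|f\|_2=1$ and for a wave $h$ at the node $y$, Lemma \ref{expansion} gives
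\[
\nu(D_hf)=-\frac1N\sum_{m=0}^J\omega^{-m-2}A_m\Delta f(y)+O(n^C\omega_0^{-J-3}).
\]

Suppose that $|\nu(D_{h_i}f)|\le\omega_0^{-J-3}$ for all $i$. Inverting a Vandermonde matrix, we find that $A_m\Delta f(y)=O(n^C/\omega_0)$ for $m\le J$. The principal parts $(2i\partial_\eta)^m$ span the derivatives of order $m$. By induction on $m$, all the derivatives of $\Delta f$ of order at most $J$ are $O(n^C/\omega_0)$ at every node. Lemma \ref{jets} then gives $\|\Delta f\|_\infty=O(n^C/\omega_0)$. This is impossible if $\omega_0$ is a sufficiently large power of $n$, and we fix such a power.

It follows that the differential at $0$ of
\[
\mathcal F(p)=\big(\nu(P_{g/(1+\sum p_ih_i)}\varphi_k)\big)_{k=1}^n,\qquad p\in\R^s,
\]
has a right inverse of norm at most $n^C$. On a contour enclosing $\lambda_1^2,\ldots,\lambda_n^2$ and no other eigenvalue, the resolvent has polynomially bounded norm from $H^2$ to $H^4$. The $h_i$ have polynomially bounded $\mathcal C^2$ norms. By the Neumann series, for a suitable $C$ and $|p|\le n^{-C}$, the perturbed metric remains in $\G_n$ and the second derivatives of $\mathcal F$ are at most $n^C$.

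On the other hand $|\mathcal F(0)|\le N^{-A}$. If $A$ is large, the contraction principle gives a zero $p$ of $\mathcal F$ with $|p|\le n^{C-A}$, at which the differential is still onto. The $\mathcal C^r$ norms of the $h_i$ are bounded by a power of $n$ independent of $A$. So $g_1=g/(1+\sum p_ih_i)$ is as required when $A$ is large enough.
\end{proof}

\begin{lemma}\label{open}
Let $N\ge3$ and $2N\ge n$. Suppose that $N$ distinct points form a design for $E_n(g_1)$, and that at $g_1$ the map $h\mapsto\nu\circ D_h$ is onto. Then every neighborhood $\mathcal U\subset\G_n$ of $g_1$ contains a nonempty open set of metrics that have designs for $E_n$ with $N$ nodes.
\end{lemma}

\begin{proof}
We may assume that $\mathcal U$ is open. We keep the points $x_j$ fixed, and let $\mathcal A$ be the set of analytic metrics in $\mathcal U$ for which they form a design for $E_n$. This set is nonempty. To see this, choose $n$ conformal variations of $g_1$ whose images form a basis of $E_n^*$. Approximate them and $g_1$ by analytic ones, and apply the implicit function theorem.

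Let $\mathcal L$ be a space of dimension at least $n$ of functionals of the form
\[
\ell(u)=\sum_j\big(\alpha_ju(x_j)+\partial_{v_j}u(x_j)\big).
\]
Choose $g\in\mathcal A$ so as to maximize the rank of the pairing between $E_n(g)$ and $\mathcal L$, and suppose that this rank is less than $n$. Then some $f\ne0$ in $E_n(g)$ is annihilated by $\mathcal L$, and some $\ell\ne0$ in $\mathcal L$ annihilates $E_n(g)$. We claim that there is $f'\in E_n(g)$ such that
\begin{equation}\label{multiplier}
\ell(D_hf)=\nu(D_hf')\quad\text{for all smooth }h .
\end{equation}

If not, there is a real $h$ with $\nu\circ D_h=0$ on $E_n(g)$ and $\ell(D_hf)\neq0$. Approximate $h$ by an analytic function. By Lemma \ref{detect}(c) and the implicit function theorem, we can correct the resulting family of metrics by finitely many further analytic conformal variations, so as to obtain a smooth curve $g_t$ in $\mathcal A$ with $g_0=g$. Its tangent is as close to $h$ as we wish, so the derivative of $\ell(P_{g_t}f)$ at $t=0$ is nonzero. Now border a maximal nonzero minor of the pairing with the row of $f$ and the column of $\ell$. The new minor has a simple zero at $t=0$. Hence the rank increases for small $t\neq0$, a contradiction. This proves \eqref{multiplier}.

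We use the claim twice, always with waves whose support contains a single node. First let $\mathcal L$ be spanned by the values and the first derivatives at $x_2,\ldots,x_N$. Its dimension is $3(N-1)\ge n$. If the maximal rank were less than $n$, then \eqref{multiplier} for waves at $x_1$ would give $f'=0$, by Lemma \ref{detect}(a). Waves at a node where $(\alpha_j,v_j)\ne(0,0)$ would then contradict the same lemma. So the maximal rank is $n$. This is an open condition. After shrinking $\mathcal U$ around a maximizer, we may assume that for no metric in $\mathcal U$ does a nonzero element of $E_n$ vanish together with its gradient at all the nodes.

Next let $\mathcal L$ be spanned by the first derivatives at all the nodes. Its dimension is $2N\ge n$. Suppose again that the maximal rank is less than $n$. At some node $x_j$, either $\Delta f$ or its gradient is nonzero. By \eqref{multiplier} and Lemma \ref{detect}(b), $v_j=0$. Waves at $x_j$ then give $f'=0$, and waves at a node where $v_i\ne0$ contradict Lemma \ref{detect}(a).

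Thus there is $g\in\mathcal A$ for which the matrix of the gradients $\nabla\varphi_k(x_j)$ has rank $n$. This matrix is the Jacobian of the equations \eqref{design} with respect to the nodes. By the implicit function theorem, every metric sufficiently close to $g$ has a design for $E_n$ with $N$ nodes.
\end{proof}

\end{document}
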